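\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\diag}{\operatorname{diag}}

\title{A monotone quadratic form for discrete Huygens networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buescu, D'Aniello and Oliveira showed that a symmetric, nonsingular,
weakly diagonally dominant matrix $K$ gives a Morse--Smale map
$z\mapsto z+hK\sin z$ of the torus throughout the optimal interval
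$0<h<1/\lambda_{\max}(K)$.  We give a simpler proof of their full theorem.
It rests on one pointwise inequality: the quadratic form
$\sum_i(\cos z_i)u_i^2$ does not increase when $u$ is transported along an
orbit as a normal vector.  The form is therefore positive on normals to
stable manifolds and negative on normals to unstable manifolds, so no
direction is normal to both.  No invariant regions, decay estimates or
maximum principle are needed.  The same inequality gives the weighted
criterion with one hypothesis fewer, and the continuous-time criterion
that those authors anticipated.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Discrete Huygens models describe clocks that exchange small impulses once
per cycle \cite{OliveiraMelo2015}.  When identical clocks are coupled
sinusoidally along the unit-weight edges of a tree, their phase
differences evolve by a map $z\mapsto z+hK\sin z$, where the matrix $K$
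encodes the tree and $h$ measures the coupling
\cite{BuescuDAnielloOliveira2026}.  Rings are studied in
\cite{BuescuOliveira2026Rings}, and the global geometry of the related
all-to-all Kuramoto flow in \cite{DaiFiedlerLopezNieto2025,BurnsEtAl2026}.
A potential forces the orbits of these systems to approach equilibrium.
The Morse--Smale property, which implies structural stability
\cite{PalisSmale1970}, also requires stable and unstable manifolds to
meet transversely, and this is the difficult part.

Buescu, D'Aniello and Oliveira
\cite[Theorem~4.1]{BuescuDAnielloOliveira2026} established the property
for every symmetric, nonsingular and weakly diagonally dominant $K$, and
every $h>0$ for which the map is a diffeomorphism.  Their proof of
transversality, the only one we know, has three stages.  They first show
that the regions $\{\cos z_i\le0\}$ are forward invariant.  Using
straightening coordinates and adapted norms, they then turn a tangency
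into a solution of the adjoint equation that decays in both time
directions.  Finally, they exclude this solution by a maximum principle,
which involves two analyses of equality cases and an induction along the
orbit.

We replace all three stages by a single inequality.  Writing $G$ for the
map and $Q_z(u)=\sum_i(\cos z_i)u_i^2$, we show that
\[
  Q_{G(z)}(u)\le Q_z\bigl(DG(z)u\bigr)
  \qquad\text{for all }z\text{ and }u.
\]
This concerns one step of the map, follows from Taylor's formula and the
Cauchy--Schwarz inequality, and has no equality cases to examine.  In the
metric $K^{-1}$, it says that $Q$ is nonincreasing along normal vectors.
A common normal to an unstable and a stable manifold would have $Q<0$ in
the distant past and $Q>0$ in the distant future, which is impossible.
We also obtain invertibility from the contraction principle, in place of
degree theory and covering spaces.  The only result from dynamics used in
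the proof is the stable-manifold theorem.

Monotone indefinite quadratic forms are a classical tool.  They appear in
the work of Lewowicz \cite{Lewowicz1980} and Wojtkowski
\cite{Wojtkowski2001} on hyperbolicity, and in the theory of dichotomies
\cite{Coppel1978}, where possibly degenerate forms are also applied to
the adjoint system \cite{MitropolskySamoilenkoKulik2003}.  Testing
transversality with a covector is likewise standard \cite{Palmer1988}.
The potential, the metric, the test points for optimality, and the routine
arguments for convergence, indices and basins follow
\cite{BuescuDAnielloOliveira2026}; we prove all that we use.  Our
contribution is the observation that diagonal dominance makes the Hessian
of the potential itself a monotone form, on the whole optimal interval.

Section~\ref{sec:potential} collects the facts that need only positive
definiteness, and Section~\ref{sec:morse-smale} proves the inequality and
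the theorem.  Section~\ref{sec:extensions} treats weights and continuous
time, and Section~\ref{sec:conclusion} summarises the scope of the method.

\section{The potential and the fixed points}
\label{sec:potential}

Let $\T=\R/2\pi\Z$.  We apply sine and cosine to vectors entry by entry,
and write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for its
operator norm.  Throughout this section $K=(k_{ij})$ is a symmetric
positive definite $N\times N$ matrix.  For $h>0$, put
\[
  L=hK,\qquad P=(p_{ij})=I-L,\qquad C_z=\diag(\cos z_1,\ldots,\cos z_N).
\]
The map $G:\T^N\to\T^N$ and its derivative are
\[
  G(z)=z+L\sin z\pmod{2\pi},\qquad DG(z)=I+LC_z.
\]
The range of interest is
\begin{equation}
  \label{eq:range}
  0<h<\frac1{\lambda_{\max}(K)}.
\end{equation}
In this range, both $L$ and $P$ have all their eigenvalues in $(0,1)$.

\begin{proposition}[Invertibility]
  \label{prop:invertible}
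  Under \eqref{eq:range}, $G$ is a diffeomorphism.  For
  $h\ge1/\lambda_{\max}(K)$, its derivative is singular at some point.
\end{proposition}

\begin{proof}
  If $\|L\|<1$, then $z\mapsto w-L\sin z$ is a contraction of $\R^N$ for
  every $w$, so $z\mapsto z+L\sin z$ is a bijection of $\R^N$.  It
  commutes with translations by $2\pi\Z^N$, so $G$ is bijective too.
  Since $\|LC_z\|<1$, the derivative is everywhere invertible.
  If $\|L\|\ge1$, choose $t$ with $\cos t=-1/\|L\|$.  Then
  $DG(t,\ldots,t)=I-L/\|L\|$ is singular.
\end{proof}

For the rest of the section, assume \eqref{eq:range}.  With $s=\sin z$,
the $i$th coordinate moves by $t=s_i-(Ps)_i$ in one step.  Taylor's
formula gives $\cos(z_i+t)\le\cos z_i-s_it+t^2/2$, that is,
\begin{equation}
  \label{eq:taylor}
  2\bigl(\cos G(z)_i-\cos z_i\bigr)\le(Ps)_i^2-s_i^2 .
\end{equation}
Summing over $i$ will give descent of the potential
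$V(z)=\sum_i\cos z_i$.  Summing with weights $u_i^2$ will give
transversality.

Recall that a point is \emph{wandering} if it has a neighbourhood $U$
with $G^n(U)\cap U=\varnothing$ for all $n\ge1$.

\begin{proposition}[Descent and convergence]
  \label{prop:descent}
  The points of $\{0,\pi\}^N$ are fixed, and all other points are
  wandering.  Every forward orbit converges to a point of $\{0,\pi\}^N$.
\end{proposition}

\begin{proof}
  Points with $\sin z=0$ are fixed.  The sum of \eqref{eq:taylor} over
  $i$ gives
  \[
    V(G(z))\le V(z)-\tfrac12\bigl(1-\|P\|^2\bigr)|\sin z|^2,
    \qquad\|P\|<1.
  \]
  If $\sin z\ne0$, choose $b$ with $V(G(z))<b<V(z)$.  The open set
  $U=\{V\circ G<b<V\}$ contains $z$, and its positive iterates lie in
  $\{V<b\}$, so $z$ is wandering.

  Since $V$ is bounded, $\sin z_n\to0$ along every forward orbit $(z_n)$.
  The orbit thus approaches the finite set $\{0,\pi\}^N$ with steps
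  $L\sin z_n$ tending to zero, and so converges to one of its points.
\end{proof}

Define an inner product and a family of quadratic forms on $\R^N$ by
\[
  \langle v,w\rangle=v^TL^{-1}w,\qquad
  Q_z(u)=u^TC_zu=\sum_i(\cos z_i)\,u_i^2 .
\]
Thus $Q_z$ is minus the Hessian of $V$.  \emph{Orthogonality always refers
to $\langle\cdot,\cdot\rangle$.}  The identity
\begin{equation}
  \label{eq:self-adjoint}
  \langle v,DG(z)w\rangle=\langle v,w\rangle+v^TC_zw
\end{equation}
shows that $DG(z)$ is self-adjoint for this inner product, at every $z$.

\begin{proposition}[Signs at the fixed points]
  \label{prop:signs}
  Each $p\in\{0,\pi\}^N$ is hyperbolic.  Its stable and unstable
  subspaces $E^s(p)$ and $E^u(p)$ are orthogonal complements, and $Q_p$
  is negative definite on $E^s(p)$ and positive definite on $E^u(p)$.
  The dimension of $E^u(p)$ is the number of indices $i$ with $p_i=0$.
\end{proposition}

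\begin{proof}
  Take an orthonormal eigenbasis $v_1,\ldots,v_N$ of $DG(p)$, with
  eigenvalues $1+\mu_k$.  The $\mu_k$ are the eigenvalues of the
  invertible matrix $LC_p$, so $0<|\mu_k|\le\|LC_p\|<1$.  Hence $p$ is
  hyperbolic, and $v_k$ is stable if $\mu_k<0$ and unstable if $\mu_k>0$.
  By \eqref{eq:self-adjoint},
  $Q_p(\sum_kx_kv_k)=\sum_k\mu_kx_k^2$.  This gives the signs, and
  comparison with $Q_p(u)=\sum_i(\cos p_i)u_i^2$ gives the dimension, by
  the law of inertia.
\end{proof}

We use the stable-manifold theorem in its usual form
\cite[Chapter~2]{PalisDeMelo1982}.  For a hyperbolic fixed point $q$ of a
smooth diffeomorphism $G$, the set $W^s(q)$ of points whose forward orbits
converge to $q$ is an injectively immersed manifold.  It is the increasing
union of the sets $G^{-n}(\Delta)$, $n\ge0$, where $\Delta$ is a smoothly
embedded open disc through $q$ with tangent space $E^s(q)$ at $q$.  In
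particular,
\begin{equation}
  \label{eq:tangent-limit}
  T_{G^n(z)}W^s(q)\longrightarrow E^s(q)
  \quad\text{as }n\to+\infty,\qquad z\in W^s(q).
\end{equation}
The same statements for $G^{-1}$ describe the unstable manifolds $W^u(p)$.

\section{A monotone form and Morse--Smale dynamics}
\label{sec:morse-smale}

We call $G$ \emph{Morse--Smale} if it has only finitely many nonwandering
points, each of them periodic and hyperbolic, and if
$T_zW^u(p)+T_zW^s(q)=\R^N$ whenever $p,q$ are such points and
$z\in W^u(p)\cap W^s(q)$.  The hypothesis on $K$ is \emph{weak diagonal
dominance}:
\begin{equation}
  \label{eq:dominance}
  \sum_{j\ne i}|k_{ij}|\le k_{ii}\qquad\text{for every }i.
\end{equation}
The Gershgorin discs of such a matrix contain no negative number.  If it
is also symmetric and nonsingular, it is therefore positive definite, and
Section~\ref{sec:potential} applies.

\begin{theorem}[Buescu, D'Aniello and Oliveira]
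  \label{thm:main}
  Suppose that the symmetric nonsingular matrix $K$ satisfies
  \eqref{eq:dominance}.  For every $h$ in \eqref{eq:range}:
  \begin{enumerate}
    \item[\textup{(i)}] $G$ is a Morse--Smale diffeomorphism, and its
    nonwandering set is $\{0,\pi\}^N$;
    \item[\textup{(ii)}] for $0\le r\le N$, exactly $\binom Nr$ fixed
    points have unstable dimension $r$;
    \item[\textup{(iii)}] the only sink is $(\pi,\ldots,\pi)$, and it
    attracts Lebesgue-almost every point.
  \end{enumerate}
  For every $h\ge1/\lambda_{\max}(K)$, the map fails to be a local
  diffeomorphism.
\end{theorem}

What remains to be shown is contained in the following estimate.

\begin{lemma}[Monotonicity]
  \label{lem:monotone}
  Let $K$ be as in Theorem~\ref{thm:main} and assume \eqref{eq:range}.
  Then
  \begin{equation}
    \label{eq:monotone}
    Q_{G(z)}(u)\le Q_z\bigl(DG(z)u\bigr),
    \qquad z\in\T^N,\quad u\in\R^N.
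  \end{equation}
\end{lemma}

\begin{proof}
  Put $s=\sin z$, $c=\cos z$ and $y=C_zu$.  The positive definite matrix
  $P=I-hK$ has positive diagonal, so \eqref{eq:dominance} says precisely
  that $\sum_j|p_{ij}|\le1$ for every $i$.  By the Cauchy--Schwarz
  inequality,
  \[
    (Ps)_i^2\le\sum_j|p_{ij}|s_j^2\le1-\sum_j|p_{ij}|c_j^2 .
  \]
  Insert this in \eqref{eq:taylor}, multiply by $u_i^2$ and sum over $i$:
  \[
    2\bigl(Q_{G(z)}(u)-Q_z(u)\bigr)
    \le|y|^2-\sum_{i,j}|p_{ij}|c_j^2u_i^2 .
  \]
  Since $P$ is symmetric,
  \begin{equation}
    \label{eq:exchange}
    y^TPy=\sum_{i,j}p_{ij}(c_ju_i)(c_iu_j)
    \le\sum_{i,j}|p_{ij}|\,\frac{c_j^2u_i^2+c_i^2u_j^2}{2}
    =\sum_{i,j}|p_{ij}|c_j^2u_i^2 .
  \end{equation}
  As $|y|^2-y^TPy=y^TLy$, it follows that
  \[
    Q_{G(z)}(u)-Q_z(u)\le\tfrac12\,y^TLy.
  \]
  On the other hand, $DG(z)u=u+Ly$.  Using $\cos z_i\ge-1$ and
  $L^2\le L$, we find
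  \[
    Q_z(u+Ly)-Q_z(u)=2y^TLy+Q_z(Ly)\ge2y^TLy-|Ly|^2\ge y^TLy.
  \]
  Since $y^TLy\ge0$, the last two displays give \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Propositions~\ref{prop:invertible}--\ref{prop:signs} give the final
  assertion, part (ii), the uniqueness of the sink, and all of (i) except
  transversality.  A point not attracted to the sink lies in the stable
  manifold of another fixed point.  Each of these finitely many manifolds
  is a countable union of embedded discs of dimension less than $N$, and
  hence is null.  This proves (iii).

  Now let $z_0\in W^u(p)\cap W^s(q)$ and $z_n=G^n(z_0)$, $n\in\Z$.  If
  transversality fails at $z_0$, some $u_0\ne0$ is orthogonal to both
  tangent spaces there.  Define nonzero vectors $u_n$, $n\in\Z$, by
  \[
    u_n=DG(z_n)\,u_{n+1}.
  \]
  Self-adjointness gives
  $\langle u_{n+1},DG(z_n)v\rangle=\langle u_n,v\rangle$ for all $v$.
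  Since $G$ preserves both manifolds, every $u_n$ is orthogonal to
  $T_{z_n}W^u(p)$ and $T_{z_n}W^s(q)$.  By Lemma~\ref{lem:monotone},
  \[
    Q_{z_{n+1}}(u_{n+1})\le Q_{z_n}(u_n),\qquad n\in\Z.
  \]

  As $n\to+\infty$, a subsequence of $u_n/|u_n|$ converges to a nonzero
  vector.  By \eqref{eq:tangent-limit}, this vector lies in
  $E^s(q)^\perp=E^u(q)$, where $Q_q$ is positive definite.  Hence
  $Q_{z_n}(u_n)>0$ for some $n>0$, and so $Q_{z_0}(u_0)>0$.
  As $n\to-\infty$, a subsequence likewise converges to a nonzero vector
  in $E^u(p)^\perp=E^s(p)$, where $Q_p$ is negative definite.  Hence
  $Q_{z_n}(u_n)<0$ for some $n<0$, and so $Q_{z_0}(u_0)<0$.
  This contradiction completes the proof.
\end{proof}

\begin{remark}[The role of diagonal dominance]
  \label{rem:necessary}
  For positive definite $K$ and $h$ in \eqref{eq:range}, inequality
  \eqref{eq:monotone} is in fact equivalent to \eqref{eq:dominance}.
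  Suppose that dominance fails in row $i$.  Take $z_i=\pi/2$ and choose
  the other coordinates so that $t=(L\sin z)_i$ is slightly negative.
  For the $i$th coordinate vector $u$ we have $DG(z)u=u$ and $Q_z(u)=0$,
  whereas $Q_{G(z)}(u)=-\sin t>0$.
\end{remark}

\section{Weights and continuous time}
\label{sec:extensions}

The following result is proved in
\cite[Theorem~4.6]{BuescuDAnielloOliveira2026} under the additional
assumption \eqref{eq:dominance}, which turns out to be unnecessary.

\begin{theorem}[Weighted maps]
  \label{thm:weighted}
  Let $K$ be symmetric and nonsingular, and let
  $A=\diag(a_1,\ldots,a_N)$ have positive diagonal entries with
  \[
    \sum_{j\ne i}|k_{ij}|a_j\le k_{ii}a_i\qquad\text{for every }i.
  \]
  If $0<h<1/\lambda_{\max}(A^{1/2}KA^{1/2})$, then conclusions
  \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for
  $z\mapsto z+hKA\sin z$.
\end{theorem}

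\begin{proof}
  Put $L=hKA$ and $P=I-L$, and replace the Euclidean product $v^Tw$ by
  $v^TAw$ everywhere.  Thus every sum over $i$ acquires the weight $a_i$,
  including those defining $V$ and $Q_z$, and
  $\langle v,w\rangle=v^TAL^{-1}w$.  For the new product, sine is still
  $1$-Lipschitz, $C_z$ is self-adjoint of norm at most one, and $L$ is
  self-adjoint.  The eigenvalues of $L$ are those of $hA^{1/2}KA^{1/2}$.
  They are less than one, and they are positive by nonsingularity and
  Gershgorin's theorem for $KA$.  Hence $p_{ii}>0$, and the hypothesis
  becomes $\sum_j|p_{ij}|\le1$.  The exchange of indices in
  \eqref{eq:exchange} is justified by $a_ip_{ij}=a_jp_{ji}$.  No other
  properties of $L$ were used in Sections~\ref{sec:potential}
  and~\ref{sec:morse-smale}.
\end{proof}

The authors of \cite[Section~7]{BuescuDAnielloOliveira2026} expected their
criterion to hold for the gradient flow as well.  This follows by
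differentiating \eqref{eq:monotone} with respect to $h$.

\begin{theorem}[The gradient flow]
  \label{thm:flow}
  For $K$ as in Theorem~\ref{thm:main}, the flow of $\dot z=K\sin z$ on
  $\T^N$ is Morse--Smale.  Its nonwandering set consists of the hyperbolic
  equilibria $\{0,\pi\}^N$.
\end{theorem}

\begin{proof}
  Write $s=\sin z$.  Since $\dot V=-s^TKs<0$ outside $\{0,\pi\}^N$, the
  neighbourhood $U$ of Proposition~\ref{prop:descent}, formed with the
  time-one map, shows that all other points are wandering.  At an
  equilibrium $p$, the linearisation $KC_p$ equals $(DG(p)-I)/h$ for any
  $h$ in \eqref{eq:range}.  It is therefore hyperbolic, with the stable
  and unstable subspaces of Proposition~\ref{prop:signs}.

  Tangent vectors satisfy $\dot v=KC_zv$.  Solutions of $\dot u=-KC_zu$
  keep $u^TK^{-1}v$ constant, so this equation transports normal vectors.
  Along such a solution,
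  \begin{align*}
    \frac{d}{dt}Q_z(u)
    &=-\sum_is_i(Ks)_iu_i^2-2(C_zu)^TK(C_zu)\\
    &=\frac{d}{dh}\Big|_{h=0}
      \Bigl[Q_{z+hKs}(u)-Q_z(u+hKC_zu)\Bigr].
  \end{align*}
  The bracket vanishes at $h=0$ and is nonpositive for small $h>0$ by
  Lemma~\ref{lem:monotone}.  Thus $Q_z(u)$ is nonincreasing.  The last
  paragraph of the proof of Theorem~\ref{thm:main}, applied to the
  time-one map, now excludes a nonzero common normal to a stable and an
  unstable manifold.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

The potential $V=\sum_i\cos z_i$ accounts for the whole Morse--Smale
criterion.  Its values decrease along orbits, which determines the
nonwandering set.  Its Hessian is monotone along normal vectors, which
gives transversality.  Both facts start from the Taylor estimate
\eqref{eq:taylor}, and diagonal dominance enters only as a bound on the
absolute row sums of $I-hK$.  The consequences drawn in
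\cite{BuescuDAnielloOliveira2026} for paths, the three-leaf star and their
perturbations therefore follow from this proof as well.

By Remark~\ref{rem:necessary}, this particular form is monotone on the
whole torus only in the diagonally dominant case.  It does not decide the
stars with four or more leaves, which were left open in
\cite{BuescuDAnielloOliveira2026}.  The sign argument, however, accepts
any continuous family of forms that satisfies \eqref{eq:monotone} and has
the signs of Proposition~\ref{prop:signs}.  We do not know whether those
stars admit such a family.

\end{document}
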